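\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\C}{\mathcal C}
\newcommand{\W}{\mathcal W}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\II}{\mathrm{II}}
\newcommand{\nb}{\bar\nabla}

\begin{document}
\title{Global rigidity of nearly integrable geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A reduction of the orthonormal frame bundle to a compact group $H$ is nearly integrable if the velocity of each geodesic stays in one $H$-orbit. This covers the nearly integrable $\SO(3)$ structures in dimension five, their relatives in dimensions $8$, $14$ and $26$, and the holonomy reduction of every metric connection with skew symmetric torsion. We bound the covariant derivatives of the invariants of such a structure in terms of the conjugate radius.

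It follows that the theorems of de Rham and of Berger--Simons hold for all metric connections with skew torsion on complete manifolds without conjugate points. No equation is imposed on the torsion, and neither compactness nor a curvature bound is assumed.

We also prove a pinching theorem: a complete nearly integrable geometry whose curvature is close to that of an irreducible higher rank model of noncompact type is itself locally symmetric. Hence the Berger--Simons theorem with skew torsion holds on a $C^2$-neighbourhood of every closed, locally irreducible metric without conjugate points.

\vskip5pt\centerline{\small\textbf{MSC classification}: 53C10, 53C24, 53C29}
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The spaces $M_+=\mathbf{SU}(3)/\SO(3)$, $M_-=\mathbf{SL}(3,\R)/\SO(3)$ and $M_0=\R^5$ carry a parallel symmetric $3$-tensor $\Upsilon$, whose stabiliser is the irreducible $\SO(3)\subset\SO(5)$. Bobie\'nski and Nurowski \cite{BN} introduced the geometries in which $\Upsilon$ is only required to satisfy
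\begin{equation}\label{killing}
(\nabla_v\Upsilon)(v,v,v)=0,
\end{equation}
and called them \emph{nearly integrable}. They proved that \eqref{killing} is the condition for a compatible connection with skew torsion to exist, and that $M_\pm$ and $M_0$ are the only local models without torsion. They also found several homogeneous families with torsion. The definition was carried over to dimensions $8$, $14$ and $26$ in \cite{Nu}, and to further symmetric models in \cite{Gu}.

Our purpose is to tell the models apart from all the other nearly integrable geometries by global properties of the metric. We do this for all compact structure groups at once.

Nearly K\"ahler geometry, which motivated \cite{BN}, suggests what to expect. A complete simply connected nearly K\"ahler manifold is the product of a K\"ahler manifold and a compact manifold of positive Ricci curvature \cite{Na1}. So it is K\"ahler if it has no conjugate points. The proof rests on the torsion being parallel, which fails for $\SO(3)$ structures \cite{ABF}.

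The same difficulty runs through the holonomy theory of connections with skew torsion, where the theorems of de Rham and of Berger--Simons are false in general. There are substitutes when the torsion is parallel \cite{CS,CMS}, when it takes values in the holonomy algebra \cite{Na2,OR}, and when the group generated by the torsion itself is small \cite{Re}. We assume nothing about the torsion. Instead we observe that certain of its components are constant along geodesics and create conjugate points, and that these components control all the relevant ones. The results are as follows.
\begin{itemize}
\item On a complete manifold without conjugate points the invariants of every nearly integrable structure are parallel. More precisely, they are parallel if and only if the Jacobi fields behave as Bott and Samelson \cite{BS} found them to behave on symmetric spaces. In general their failure to be parallel obeys a bound that does not depend on the group (Theorem \ref{th:main}).
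\item On such a manifold, any metric connection with skew torsion and reducible holonomy gives a local Riemannian product. If the holonomy is irreducible and not transitive on the sphere, the metric is locally symmetric (Theorem \ref{th:hol}).
\item A complete nearly integrable geometry with curvature close to that of $M_-$, or of any irreducible higher rank space of noncompact type, is locally symmetric (Theorem \ref{th:pinch}). This gives a rigidity theorem for an open set of metrics, which may have conjugate points (Theorem \ref{th:open}).
\end{itemize}

The closest earlier results are the following. Killing tensors on \emph{compact} manifolds of \emph{nonpositive curvature} are parallel \cite{DS,HMS}. The Bott--Samelson property has been studied on \emph{homogeneous} spaces \cite{Zi,Go,GD}, whereas our manifolds need not have any isometries. Min-Oo and Ruh \cite{MR} deform an almost symmetric structure on a compact manifold to a symmetric one. In our pinching theorem the given metric is already symmetric, and compactness is not needed. The link between bounded Jacobi fields and conjugate points goes back to Green \cite{Gr}, and the idea of factoring out a family of Jacobi fields is in the spirit of Wilking \cite{Wi}. We do not classify the structures that have torsion, and we do not obtain a Berger list without a hypothesis on the metric.

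Manifolds are connected, of dimension $n\ge2$. The metric is $g=\la\,,\ra$, its Levi-Civita connection is $\nabla$, and the Jacobi equation reads $J''+R(J,\gamma')\gamma'=0$. A subgroup of the orthogonal group is called \emph{transitive} if it is transitive on the unit sphere.

\section{Nearly integrable $H$ structures}
Let $V=\R^n$, and let $H\subset\mathbf O(V)$ be a compact group with Lie algebra $\h$. An \emph{$H$ structure} on $(M,g)$ is a reduction $P$ of the orthonormal frame bundle to $H$. Its frames are called \emph{adapted}. They transfer $\h$ and all $H$-invariant tensors to the tangent spaces, and we keep the same letters for the results. The \emph{type} of a tangent vector is the $H$-orbit of its coordinate vector in an adapted frame.

\begin{definition}
An $H$ structure is \emph{nearly integrable} if the velocity of every geodesic has constant type. It has \emph{parallel types} if every $\nabla$-parallel vector field along a curve has constant type.
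\end{definition}

Invariant polynomials separate the orbits of a compact group. So the first condition says that all $H$-invariant symmetric tensors are Killing tensors, and the second says that they are all parallel. There are two main examples.
\begin{itemize}
\item[i)] For the groups of \cite{BN,Nu} in dimensions $5$, $8$, $14$, $26$, the orbits are the common level sets of $g(v,v)$ and $\Upsilon(v,v,v)$. The two conditions are then \eqref{killing} and $\nabla\Upsilon=0$.
\item[ii)] A metric connection $D=\nabla+\frac12T$, with $T$ a $3$-form, has the same geodesics as $\nabla$. It defines a nearly integrable $H$ structure, where $H$ is the closure of its holonomy group.
\end{itemize}

For a vector $v$ put
\[
S_v=\h v,\qquad N_v=S_v^\perp .
\]
We say that $X$ and $Y$ \emph{commute} if $\la AX,Y\ra=0$ for all $A\in\h$. This relation is symmetric, and $N_v$ is the space of vectors commuting with $v$. In particular $v\in N_v$.

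Choose an $H$-connection $D$ and write $\nabla=D+\xi$, where each $\xi_U$ is a skew endomorphism. A vector field $v$ along a curve has constant type precisely when its $D$-derivative lies in $S_v$. So $P$ is nearly integrable if and only if
\begin{equation}\label{ni}
\xi_vv\in S_v\qquad\text{for all }v .
\end{equation}
Define a skew bilinear map $Z$ by
\[
\la Z(X,Y),U\ra=\la\xi_UX,Y\ra .
\]
Its values on commuting pairs do not depend on $D$. In example ii) we have $Z=-\frac12T$.

Let $\hat H$ be the identity component of the group of orthogonal maps that preserve every $H$-orbit. Its Lie algebra $\hat\h$ consists of the skew maps $A$ with $Av\in S_v$ for all $v$. A $\nabla$-parallel field $v$ along a curve with velocity $U$ has $D$-derivative $-\xi_Uv$. This proves the following proposition.

\begin{proposition}\label{pr:par}
The following are equivalent: $P$ has parallel types; $Z$ vanishes on all commuting pairs; $\xi$ takes values in $\hat\h$.
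\end{proposition}

Now let $P$ be nearly integrable. If $v$ and $Y$ commute, then \eqref{ni} gives $\la Z(v,Y),v\ra=0$. Exchanging the roles of $v$ and $Y$ gives $\la Z(v,Y),Y\ra=0$. Hence
\begin{equation}\label{omega}
\omega_v(Y_1,Y_2)=\la Z(v,Y_1),Y_2\ra,\qquad Y_1,Y_2\in N_v,
\end{equation}
is a $2$-form on $N_v$. We denote by $|\omega_v|$ its maximum on pairs of unit vectors.

\section{The forms $\omega_v$ determine the tensor $Z$}
The form $\omega_v$ sees only the $N_v$-component of $Z(v,Y)$, and it may vanish for all generic $v$ while $Z$ does not. The missing components are recovered by turning $v$ in the plane that it spans with $Y$. For the isotropy representation of a symmetric space the next lemma follows from the root space decomposition. It holds, however, for every compact group.

\begin{lemma}\label{lem:basis}
Let $X,Y$ be orthonormal commuting vectors. There are an orthonormal basis $z_1,\dots,z_{n-2}$ of $\{X,Y\}^\perp$ and unit vectors $w_i\in\mathrm{Span}(X,Y)$ such that $z_i\in N_{w_i}$.
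\end{lemma}
\begin{proof}
Put $E=\{X,Y\}^\perp$, and give $E\oplus E$ the symplectic form
\[
\Omega\big((x,y),(x',y')\big)=\la y,x'\ra-\la x,y'\ra .
\]
For $A\in\h$ the pair $(AX,AY)$ lies in $E\oplus E$. For $A,A'\in\h$ we have
\[
\Omega\big((AX,AY),(A'X,A'Y)\big)=-\la[A,A']X,Y\ra=0 .
\]
So all these pairs lie in one Lagrangian subspace $\Lambda$. Let $E_1$ be the projection of $\Lambda$ to the first summand. Then
\[
\Lambda=\{(x,Fx+z):\ x\in E_1,\ z\in E\cap E_1^\perp\}
\]
for a symmetric endomorphism $F$ of $E_1$. Diagonalising $F$, we obtain an orthonormal basis $z_i$ of $E$ and numbers with $c_i^2+s_i^2=1$ such that $(c_iz_i,s_iz_i)\in\Lambda$. Therefore, for all $A\in\h$,
\[
0=\Omega\big((AX,AY),(c_iz_i,s_iz_i)\big)=\la A(c_iY-s_iX),z_i\ra .
\]
Take $w_i=c_iY-s_iX$.
\end{proof}

Complete $w_i$ to an orthonormal basis $w_i,w_i'$ of the plane with $w_i\wedge w_i'=X\wedge Y$. Then $w_i'\in N_{w_i}$, and $\la Z(X,Y),z_i\ra=\omega_{w_i}(w_i',z_i)$. Since $Z(X,Y)$ is orthogonal to $X$ and $Y$, we obtain the following estimate.

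\begin{proposition}\label{pr:alg}
Let $\xi$ be any tensor satisfying \eqref{ni}, and let $X,Y$ be orthonormal and commuting. Then
\[
|Z(X,Y)|\le\sqrt{n-2}\ \sup\{|\omega_w|:\ w\in\mathrm{Span}(X,Y),\ |w|=1\}.
\]
\end{proposition}

\section{Jacobi fields of a nearly integrable structure}
Throughout this section $P$ is nearly integrable and $M$ is complete.

\subsection{Isotropic and normal fields}
Let $\gamma$ be a unit speed geodesic with $\gamma'(0)=v$. The vectors of the same type as $v$ form a fibre bundle $\C\subset TM$, which is invariant under the geodesic flow. We identify $T_v(TM)$ with the space of Jacobi fields along $\gamma$ by means of their initial data $(J,J')$. The Wronskian
\[
\Omega(J_1,J_2)=\la J_1',J_2\ra-\la J_1,J_2'\ra
\]
is independent of $t$ and is a symplectic form on this space.

\begin{definition}
A Jacobi field is \emph{isotropic} if it is tangent to $\C$, that is, if it comes from a variation through geodesics of one type. It is \emph{normal} if it is $\Omega$-orthogonal to all isotropic fields.
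\end{definition}

A pair $(J,J')$ is tangent to $\C$ exactly when $J'-\xi_Jv\in S_v$. Equivalently,
\begin{equation}\label{iso}
\la J',Y\ra=\la Z(v,Y),J\ra\qquad\text{for all }Y\in N_v .
\end{equation}
In particular, a field with $J(0)=0$ is isotropic if and only if $J'(0)\in\h v$. By \eqref{iso}, the $\Omega$-orthogonal complement of $T_v\C$ consists of the pairs $(Y,Z(v,Y))$ with $Y\in N_v$. The flow preserves $\C$ and $\Omega$, so this description is valid at every time. Together with the skew symmetry of \eqref{omega}, this gives the following proposition.

\begin{proposition}\label{pr:normal}
Each vector of $N_v$ is the initial value of a unique normal Jacobi field. A normal field satisfies $Y\in N_{\gamma'}$ and $Y'=Z(\gamma',Y)$ for all $t$. For two normal fields, both $\la Y_1,Y_2\ra$ and
\[
\omega_{\gamma'}(Y_1,Y_2)=\tfrac12\,\Omega(Y_1,Y_2)
\]
are constant along $\gamma$.
\end{proposition}

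Differentiating the constant $|Y|^2$ twice, we find
\begin{equation}\label{sec}
\la R(Y,v)v,Y\ra=|Z(v,Y)|^2\qquad\text{for }Y\in N_v .
\end{equation}
This already shows that $P$ has parallel types when the curvature is nonpositive. Without a sign condition we need the index form.

\subsection{Torsion creates conjugate points}
\begin{proposition}\label{pr:conj}
If $\omega_v\ne0$, then there is a non-isotropic Jacobi field along $\gamma$ that vanishes at $0$ and at some $t\in(0,\pi/|\omega_v|\,]$.
\end{proposition}
\begin{proof}
Let $L>0$, and suppose that every Jacobi field vanishing at $0$ and at a point of $(0,L)$ is isotropic. Conjugate times are isolated, so it suffices to show that $|\omega_v|\le\pi/L$. Let
\[
I(X,X)=\int_0^L\big(|X'|^2-\la R(X,\gamma')\gamma',X\ra\big)\,dt
\]
be the index form on piecewise smooth fields vanishing at $0$ and $L$, and let $k$ be its index.

For a Jacobi field $J$ with $J(0)=J(t_j)=0$ and $0<t_j<L$, let $\tilde J$ be equal to $J$ on $[0,t_j]$ and to zero afterwards. Then
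\begin{equation}\label{broken}
I(\tilde J,X)=\la J'(t_j),X(t_j)\ra .
\end{equation}
By the Morse index theorem \cite[Theorem 15.1]{Mi}, the fields $\tilde J$ span a space $\mathcal B$ of dimension $k$. By \eqref{broken}, no nonzero element of $\mathcal B$ lies in the kernel of $I$. Moreover $I$ vanishes on $\mathcal B\times\mathcal B$, because any two Jacobi fields vanishing at $0$ have zero Wronskian.

We claim that $I(X,X)\ge0$ whenever $X$ is $I$-orthogonal to $\mathcal B$. Suppose that $I(X,X)<0$. Take a basis $b_i$ of $\mathcal B$ and fields $X_j$ with $I(b_i,X_j)=\delta_{ij}$. After subtracting multiples of $X$ we may assume that $I(X_j,X)=0$. For small $s>0$ the form $I$ is then negative definite on the span of $X$ and the fields $b_j-sX_j$. This span has dimension $k+1$, a contradiction.

Now choose orthonormal normal fields $Y_1,Y_2$ with $\omega_v(Y_1,Y_2)=w:=|\omega_v|$. Let $X=a_1Y_1+a_2Y_2$, where the functions $a_i$ vanish at $0$ and $L$. For $J$ as above we have $\la J'(t_j),Y_i(t_j)\ra=\Omega(J,Y_i)=0$, since $J$ is isotropic. So $X$ is $I$-orthogonal to $\mathcal B$. Integration by parts and the Jacobi equation give
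\begin{align*}
I(X,X)&=\int_0^L\Big(\big|\textstyle\sum_i a_i'Y_i\big|^2-\sum_{i,j}a_i'a_j\,\Omega(Y_i,Y_j)\Big)dt\\
&=\int_0^L\big(a_1'^2+a_2'^2+2w(a_1a_2'-a_2a_1')\big)\,dt .
\end{align*}
For $a_1+ia_2=\sin(\pi t/L)\,e^{-iwt}$ this equals $\frac L2(\pi^2/L^2-w^2)$. By the claim, $w\le\pi/L$.
\end{proof}

\begin{remark}\label{rk:sharp}
The constant $\pi$ is sharp for $\SO(3)$ structures. The examples of \cite[Section 6.2]{BN} include the Heisenberg group with adapted coframe satisfying
\[
d\theta^1=s\,(2\,\theta^2\wedge\theta^4+\theta^3\wedge\theta^5),\qquad d\theta^2=\dots=d\theta^5=0,
\]
and torsion $T=\theta^1\wedge d\theta^1$. Here $N_{e_1}=\mathrm{Span}(e_1,e_2,e_4)$ and $|\omega_{e_1}|=|s|$. Along the geodesics tangent to $e_1$ the Jacobi operator is parallel, with nonzero eigenvalues $s^2$ and $s^2/4$. So their first conjugate point is at distance exactly $\pi/|s|$.
\end{remark}

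Let $\ell\in[0,\infty]$ be the infimum of the lengths of the geodesic segments that carry a non-isotropic Jacobi field vanishing at both ends. It is at least the conjugate radius of $M$. We can now state the first main result.

\begin{theorem}\label{th:main}
Let $H\subset\mathbf O(n)$ be compact, and let $P$ be a nearly integrable $H$ structure on a complete Riemannian manifold. Then for every orthonormal commuting pair
\begin{equation}\label{bound}
|Z(X,Y)|\le\frac{\pi\sqrt{n-2}}{\ell}.
\end{equation}
Moreover, the following are equivalent:
\begin{itemize}
\item[i)] every Jacobi field that vanishes at two points is isotropic;
\item[ii)] $\omega_v=0$ for all $v$;
\item[iii)] $P$ has parallel types.
\end{itemize}
In particular, if $M$ has no conjugate points, then all $H$-invariant symmetric tensors are parallel.
\end{theorem}
\begin{proof}
Proposition \ref{pr:conj} gives $|\omega_v|\le\pi/\ell$ for unit $v$, which proves i)$\Rightarrow$ii). Proposition \ref{pr:alg} then gives \eqref{bound}. With Proposition \ref{pr:par} it also gives ii)$\Rightarrow$iii).

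Assume iii). By Propositions \ref{pr:par} and \ref{pr:normal}, every normal field $Y$ is parallel. So for a Jacobi field $J$ the function $\la J,Y\ra$ has constant derivative $\Omega(J,Y)$. If $J$ vanishes twice, this constant is zero for every normal $Y$. Hence $J$ is isotropic.
\end{proof}

\section{Holonomy of connections with skew torsion}
We use two known theorems. In both of them $K\subset\SO(V)$ is compact, connected, irreducible and not transitive, with Lie algebra $\kk$.

\begin{itemize}
\item[(S)] (Simons \cite{Si}; see also \cite{Ol}.) The algebraic curvature tensors with values in $\kk$ form a space of dimension at most one. If $R$ is a nonzero one, then it is $K$-invariant and its values span $\kk$. In this case $K$ is the isotropy group of an irreducible symmetric space of rank at least two with curvature $R$. A Riemannian manifold whose holonomy algebra is contained in $\kk$ is locally symmetric.
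\item[(T)] (Nagy \cite{Na2}, Olmos--Reggiani \cite{OR}.) Let $T\ne0$ be a $3$-form with $T(U,\cdot\,)\in\kk$ for all $U$. Then $T$ is the bracket of a compact simple Lie algebra structure on $V$, the group $K$ is its adjoint group, and $T$ is unique up to scale.
\end{itemize}

\begin{theorem}\label{th:hol}
Let $(M,g)$ be complete and simply connected, and let $D$ be a metric connection with skew symmetric torsion $T$. Assume that $M$ has no conjugate points. More generally, it suffices that condition {\rm i)} of Theorem \ref{th:main} holds for the closure $H$ of the holonomy group of $D$.
\begin{enumerate}
\item Every $D$-parallel symmetric tensor is $\nabla$-parallel.
\item Every orthogonal splitting of the holonomy representation of $D$ comes from a decomposition of $M$ as a Riemannian product. The torsion has no components that mix the factors.
\item If $H$ is irreducible and not transitive, then $M$ is a symmetric space. Moreover $T=0$, unless $H$ acts by the adjoint representation of a compact simple Lie algebra. In that case $T$ is at each point a multiple of the Cartan $3$-form.
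\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{th:main} the holonomy reduction has parallel types, which is (1). Apply (1) to the orthogonal projections of a splitting, and use de Rham's theorem to get the product. Vectors $X,Y$ from different summands commute, so $T(X,Y)=-2Z(X,Y)=0$. This proves (2).

In (3) the group $H$ is connected, so $H\subset\hat H$, and $\hat H$ is irreducible and not transitive. By Proposition \ref{pr:par} the maps $T(U,\cdot\,)$ lie in $\hat\h$. So $\nabla=D-\frac12T$ is an $\hat H$-connection, and $M$ is symmetric by (S). If $T\ne0$ at some point, then (T) applies to $\hat H$. In that case $\h$ is an $H$-invariant subspace of $\hat\h\cong V$. Irreducibility forces $H=\hat H$.
\end{proof}

Theorem \ref{th:main} also applies directly to the equation \eqref{killing}. This matters in dimension $26$, where \eqref{killing} does not imply the existence of a compatible connection with skew torsion by the algebraic argument that works in the other dimensions \cite{Nu}.

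\begin{corollary}\label{cor:ups}
Let $(M,g,\Upsilon)$ be a complete nearly integrable geometry of dimension $5$, $8$, $14$ or $26$. Then $\nabla\Upsilon=0$ if and only if every Jacobi field that vanishes twice is isotropic, and in this case $M$ is locally symmetric. In dimension five the condition characterises, up to scale, the quotients of $M_+$, $M_0$ and $M_-$. If there are no conjugate points, the universal cover is $M_0$ or $M_-$.
\end{corollary}
\begin{proof}
Combine Theorem \ref{th:main} with (S) and with the classification of torsion-free $\SO(3)$ structures in \cite[Section 4.3]{BN}.
\end{proof}

\section{A pinching theorem for the noncompact models}
By \eqref{sec}, a nearly integrable structure with $Z\neq0$ on some commuting pair has planes of positive curvature. Remark \ref{rk:sharp} shows that this curvature can be arbitrarily small near the flat model. We now prove that this cannot happen near $M_-$ and its analogues.

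Fix an irreducible symmetric space of noncompact type and rank at least two. Let $K\subset\SO(V)$ be its connected isotropy group, and let $R_0$ be its curvature tensor. Since $R_0$ is $K$-invariant, it defines a tensor field on every manifold with a $K$ structure.

\begin{theorem}\label{th:pinch}
There is $\varepsilon>0$, depending only on the symmetric space, with the following property. Let $M$ be a complete Riemannian manifold with a nearly integrable $K$ structure. Suppose that
\[
|R-cR_0|\le\varepsilon
\]
for some function $c\ge1$. Then the $K$ structure is torsion-free, and $M$ is locally symmetric.
\end{theorem}

The idea is that the vertical derivative of $\omega$ is a bounded solution of a hyperbolic equation along each geodesic. The forcing term of this equation is much smaller than $\omega$ can be.

\subsection{Algebraic preparation}
Let $\kk\oplus V$ be the Cartan decomposition. Let $B$ be the multiple of the Killing form that restricts to the metric on $V$, and give $\kk$ the scalar product $-B$. Then
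\[
\la AX,Y\ra=B(A,[X,Y]),\qquad R_0(X,Y)=-\mathrm{ad}[X,Y].
\]
So $N_v$ is the centraliser of $v$ in $V$, and $[N_v,N_v]$ lies in the stabiliser $\kk_v$ of $v$. It follows that for $Y_1,Y_2\in N_v$, $U\in V$ and $0\ne W\in S_v$,
\begin{equation}\label{model}
\la R_0(v,U)Y_1,Y_2\ra=0,\qquad \la R_0(W,v)v,W\ra<0,\qquad \kk_v^\perp N_v\subset S_v .
\end{equation}

Applying (S) to $\hat K$ and $R_0$ gives $\hat\kk=\kk$. Hence a tensor $\xi\in V^*\otimes\kk^\perp$, where $\kk^\perp$ is the complement of $\kk$ in $\mathfrak{so}(V)$, is determined by the values of $Z$ on commuting pairs.

Let $\W\subset V^*\otimes\kk^\perp$ be the $K$-module of tensors satisfying \eqref{ni}. Write $\omega^\xi_v$ for the form \eqref{omega} of $\xi\in\W$. For $v\ne0$ define a linear map $\chi_v^\xi:S_v\to\Lambda^2N_v^*$ by
\begin{equation}\label{chi}
\chi^\xi_v(Av)=-\omega_v^{A\cdot\xi},\qquad A\in\kk_v^\perp .
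\end{equation}

\begin{lemma}\label{lem:norm}
There are unit vectors $p_1,\dots,p_m\in V$ and a constant $C$ such that
\[
|\xi|\le C\max_i\max_{v\in Kp_i}|\chi_v^\xi|\qquad\text{for all }\xi\in\W .
\]
\end{lemma}
\begin{proof}
Since $\W$ is finite-dimensional, it suffices to show that the space $\W_0$ of those $\xi$ with $\chi^\xi_v=0$ for all $v\neq0$ is zero. This space is $K$-invariant. So for $\xi\in\W_0$ and $A,A'\in\kk_v^\perp$ we have $\omega_v^{A\cdot A'\cdot\xi}=0$, and hence $\omega_v^{[A,A']\cdot\xi}=0$.

The space $\kk_v^\perp+[\kk_v^\perp,\kk_v^\perp]$ is an ideal of $\kk$. Its orthogonal complement is an ideal contained in $\kk_v$. This ideal annihilates the orbit $Kv$, which spans $V$, so it is zero. Therefore $\omega_v^{A\cdot\xi}=0$ for all $A\in\kk$ and all $v$. By Proposition \ref{pr:alg}, $A\cdot\xi=0$. Thus $\xi$ is $K$-invariant, and the map $Z$ is equivariant.

We finish with a Casimir argument of the kind used by Kostant \cite{Ko}. Let $A_j$ be an orthonormal basis of $\kk$. Then $\sum A_j^2=-\kappa\,\mathrm{id}$ on $V$, with $\kappa>0$. If $X$ and $Y$ commute, then
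\[
\sum_j\la A_jX,U\ra\la A_jY,U'\ra=\la[Y,[X,U]],U'\ra
\]
is symmetric in $X$ and $Y$. Hence $\sum_jZ(A_jX,A_jY)=0$. Applying $\sum A_j^2$ to $Z(X,Y)$ and using equivariance, we get $-\kappa Z(X,Y)=-2\kappa Z(X,Y)$. So $Z$ vanishes on commuting pairs, and $\xi=0$.
\end{proof}

\subsection{Proof of Theorem \ref{th:pinch}}
Let $D$ be the $K$-connection for which $\xi$ takes values in $\kk^\perp$, and put
\[
\sigma=\sup_M|\xi|,\qquad \delta=\sqrt\varepsilon\le1 .
\]
Below, $C$ and the constants in $O(\cdot)$ depend only on the symmetric space and on the vectors $p_i$. By \eqref{sec} and \eqref{model}, $|Z(X,Y)|^2\le\varepsilon$ on orthonormal commuting pairs. Hence
\[
\sigma\le C\delta .
\]
Fix $p=p_i$, and let $\C\subset TM$ be the bundle of vectors of type $Kp$. We shall show that $|\chi_v^\xi|\le C\delta\sigma$ on $\C$.

\medskip\noindent\emph{Step 1: the bundles over $\C$.}
The pull-back of $TM$ to $\C$ splits as $N\oplus S$. Let $\nb$ denote the connections on $N$ and $S$ obtained by projecting $\nabla$. Let $\II$ be the second fundamental form of $N$; that of $S$ is minus its adjoint. By \eqref{iso}, a tangent vector to $\C$ at $v$ is determined by the pair $(J,\Pi)$, where $\Pi=(J')^S\in S_v$ is arbitrary and
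\begin{equation}\label{JN}
(J')^N=(\xi_Jv)^N .
\end{equation}
This vector is tangent to a curve $u(s)p$, where $u(s)$ are adapted frames with $D$-derivative $Au$ at $s=0$. Here $A\in\kk_v^\perp$ is given by $Av=\Pi-(\xi_Jv)^S$. For $y\in N_p$ the section $Y=u(s)y$ of $N$ has $\nabla_sY=AY+\xi_JY$. Therefore
\begin{equation}\label{II}
|\II_{(J,\Pi)}|\le C(|\Pi|+\sigma|J|).
\end{equation}
In particular $|\II_{\mathcal X}|\le C\sigma$ for the geodesic spray $\mathcal X=(v,0)$.

The forms $\omega_v$ make up a section $\omega$ of $\Lambda^2N^*$, and $|\omega|\le C\sigma$. Split its derivative as
\[
\nb_{(J,\Pi)}\omega=\alpha(J^N)+\beta(J^S)+\chi(\Pi).
\]
If $J=0$, the sections $u(s)y$ above have zero $\nb$-derivative at $s=0$, by the last relation in \eqref{model}. So $\chi$ is the map $\chi_v^\xi$ of \eqref{chi}. In particular
\begin{equation}\label{chib}
|\chi|\le C\sigma .
\end{equation}

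\medskip\noindent\emph{Step 2: the component $\alpha$ is small.}
For $Y,Y_1,Y_2\in N_v$ put
\[
q(Y,Y_1,Y_2)=\la(D_Y\xi)_{Y_1}v,Y_2\ra .
\]
This is the derivative of $\omega_v(Y_1,Y_2)$ when $v,Y_1,Y_2$ are $D$-parallel translated in the direction $Y$. Along this translation $\Pi$ and $\nb Y_i$ are $O(\sigma)$. So $q$ is skew in $Y_1,Y_2$, and it differs from $\alpha(Y)(Y_1,Y_2)$ by $O(\sigma^2)$ on unit vectors.

The curvature of $D$ has values in $\kk$, so it maps $v$ into $S_v$. The torsion of $D$ is $O(\sigma)$. Comparing the curvatures of $D$ and $\nabla=D+\xi$, we get
\[
q(Y,Y_1,Y_2)-q(Y_1,Y,Y_2)=\la R(Y,Y_1)v,Y_2\ra+O(\sigma^2)=O(\delta^2).
\]
The last step uses \eqref{model} and the pair symmetry of $R$. A trilinear form that is skew in its last two arguments is determined by its antisymmetrisation in the first two, by Koszul's formula. Hence
\begin{equation}\label{alpha}
|\alpha|\le C\delta^2 .
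\end{equation}

\medskip\noindent\emph{Step 3: the equations along a geodesic.}
Define a skew endomorphism $\hat\omega$ of $N$ by $\la\hat\omega Y_1,Y_2\ra=\omega(Y_1,Y_2)$. By Proposition \ref{pr:normal}, normal Jacobi fields satisfy $\nb_tY=\hat\omega Y$, and $\omega(Y_1,Y_2)$ is constant. Since $\omega(\hat\omega Y_1,Y_2)+\omega(Y_1,\hat\omega Y_2)=0$, this says that
\[
\nb_{\mathcal X}\omega=0 .
\]
Differentiate this identity along a family of geodesics in $\C$, with Jacobi field $J$. We find that $\nb_t\nb_{(J,\Pi)}\omega$ is given by the action on $\omega$ of the curvature $\bar R(\mathcal X,(J,\Pi))$ of $N$. By the Gauss equation, this curvature is the $N$-block of $R(v,J)$ plus products of $\II_{\mathcal X}$ with $\II_{(J,\Pi)}$. By \eqref{model} and \eqref{II},
\begin{equation}\label{transport}
\big|\nb_t\big(\alpha(J^N)+\beta(J^S)+\chi(\Pi)\big)\big|\le C\delta\sigma\,(|J|+|\Pi|).
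\end{equation}

At any chosen time we may prescribe $J=W\in S_v$ and $\Pi\in S_v$ freely. At that time \eqref{JN}, \eqref{II} and the Jacobi equation give
\[
\nb_tJ^N=O(\sigma|W|),\qquad \nb_tJ^S=\Pi,\qquad \nb_t\Pi=QW+O(\sigma^2|W|),
\]
where $QW=-(R(W,v)v)^S$. By \eqref{model} and $c\ge1$, there is $a>0$, depending only on the model and on $p$, such that $Q\ge a^2$ once $\varepsilon$ is small.

Insert these relations in \eqref{transport}. No derivative of $\alpha$ appears, because $J^N=0$ at the chosen time. Using \eqref{chib} and \eqref{alpha}, we obtain along every geodesic in $\C$
\begin{equation}\label{system}
\nb_t\chi=-\beta+e_1,\qquad \nb_t\beta=-\chi\circ Q+e_2,\qquad |e_1|,|e_2|\le\eta:=C\delta\sigma .
\end{equation}

\medskip\noindent\emph{Step 4: bounded solutions are small.}
Use Hilbert--Schmidt products, and put $f=-\la\chi,\beta\ra$. From \eqref{system},
\begin{equation}\label{f}
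f'\ge\tfrac12\big(|\beta|^2+a^2|\chi|^2\big)-C_1\eta^2\ge a|f|-C_1\eta^2,
\qquad \tfrac12\big(|\chi|^2\big)'=f+\la\chi,e_1\ra .
\end{equation}
If $f>C_1\eta^2/a$ at some time, then $f\to+\infty$ as $t\to+\infty$. If $f<-C_1\eta^2/a$ at some time, then $f\to-\infty$ as $t\to-\infty$. The geodesic is defined for all $t$, so in both cases the second relation in \eqref{f} makes $\chi$ unbounded. This contradicts \eqref{chib}. Hence $|f|\le C_1\eta^2/a$ for all $t$.

Integrating the first inequality in \eqref{f} now gives
\[
\int_t^{t+1}\big(|\beta|^2+|\chi|^2\big)\le C\eta^2\qquad\text{for all }t .
\]
So $|\chi|\le C\eta$ somewhere in each unit interval. By the first equation of \eqref{system}, the same bound, with a larger $C$, holds everywhere.

We have shown that $|\chi_v^\xi|\le C\delta\sigma$ for all vectors $v$ of the types $Kp_1,\dots,Kp_m$. Lemma \ref{lem:norm} gives $\sigma\le C\delta\sigma$, so $\sigma=0$ when $\varepsilon$ is small. Thus $\nabla$ is a $K$-connection, and $M$ is locally symmetric by (S).\qed

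\section{An open set of rigid metrics}
The estimate \eqref{bound} and Theorem \ref{th:pinch} combine to give a statement in which nothing is assumed about the position or the size of the $H$ structure.

\begin{theorem}\label{th:open}
Let $(M,g_0)$ be a closed Riemannian manifold without conjugate points, whose universal cover $\tilde M$ is de Rham irreducible. Then $g_0$ has a $C^2$-neighbourhood $\mathcal U$ with the following property. If $g\in\mathcal U$, and $(\tilde M,g)$ carries a nearly integrable $H$ structure for some non-transitive $H$, then $g$ is locally symmetric.

In particular, if $g\in\mathcal U$ is not locally symmetric, then every $g$-metric connection with skew torsion has transitive restricted holonomy.
\end{theorem}
\begin{proof}
Since $\tilde M$ is simply connected, we may take $H$ connected. Enlarging $H$ preserves \eqref{ni}. A reducible $H$ lies in a conjugate of some $\SO(m)\times\SO(n-m)$, and $\SO(n)$ has only finitely many conjugacy classes of connected irreducible subgroups. So it suffices to treat one fixed non-transitive group $H$, and we may assume that $H=\hat H$. Choose $D$ so that $\xi$ has values in $\h^\perp$. Then $|\xi|$ is bounded by a constant times the maximum of $|Z|$ on orthonormal commuting pairs.

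Suppose that metrics $g_j\to g_0$ in $C^2$ carry such structures and are not locally symmetric. For fixed $L$, the absence of conjugate points on segments of length at most $L$ is a $C^2$-open condition. So the conjugate radius of $g_j$ tends to infinity. By \eqref{bound}, $\sup|\xi_j|\to0$.

Take any points $x_j\in\tilde M$ and any adapted frames $u_j$ at $x_j$. Move the $j$-th structure by a deck transformation and pass to a subsequence, so that $u_j$ converges to a $g_0$-orthonormal frame $u$. The Levi-Civita transport of $g_j$ around a loop at $x_j$, read in $u_j$, differs from an element of $H$ by at most $\sup|\xi_j|$ times the length of the loop. Passing to the limit, the holonomy group of $(\tilde M,g_0)$, read in $u$, lies in $H$.

Hence $H$ is irreducible. By (S), $(\tilde M,g_0)$ is a symmetric space of rank at least two with isotropy group $H$. It is of noncompact type, because it has no conjugate points. Its curvature in the frame $u$ is the unique $\h$-valued curvature tensor $R_0$ with the scalar curvature of $g_0$. So $R_0$ does not depend on the choices made.

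The curvature of $g_j$ in the frame $u_j$ converges to $R_0$. Since $x_j$ and $u_j$ were arbitrary, $\sup|R_{g_j}-R_0|\to0$. By Theorem \ref{th:pinch}, $g_j$ is locally symmetric for large $j$, a contradiction.
\end{proof}

Together with Mostow's theorem \cite{Mo} and Corollary \ref{cor:ups}, this gives the following statement in dimension five.

\begin{corollary}
Let $(M,g_0)$ be a closed quotient of $M_-$. Every nearly integrable $\SO(3)$ structure on $M$ whose metric is sufficiently $C^2$-close to $g_0$ is torsion-free. Its metric is isometric to a constant multiple of $g_0$.
\end{corollary}

\begin{remark}
Irreducibility cannot be dropped from Theorem \ref{th:open}. Let $(\Sigma,g_\Sigma)$ be a closed hyperbolic surface, and let $\lambda$ be a small $1$-form on $\Sigma$ with $d\lambda\ne0$. On $\Sigma\times S^1$ put $\theta=dt+\lambda$ and $g=g_\Sigma+\theta^2$. The connection with torsion $\theta\wedge d\theta$ makes $\theta$ parallel, so its holonomy is reducible. The metric $g$ is close to the product metric, but $\theta$ is not parallel for its Levi-Civita connection.
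\end{remark}

\end{document}
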